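# Phase-field reconstruction of material losses without a priori geometric constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rondi proved that a phase-field method recovers an insulating material loss from one noisy boundary measurement, provided the phase field is constrained to lie near a prescribed compact class of Lipschitz domains containing the unknown. We remove this constraint in two ways, in every dimension. With one measurement, an explicit local penalty replaces it, and we obtain strong convergence of the currents and, for $C^{1,1}$ domains, a logarithmic rate. With a number of measurements that grows arbitrarily slowly, the original functional converges with no constraint and no extra penalty. With one measurement and no extra penalty, global minimizers can fail to converge, even for exact data.

## 1. Setting and known results

Let $N\ge2$, and let $O\subset G\subset\Omega\subset\mathbb R^N$ be bounded connected Lipschitz domains. The body $\Omega$ and its intact part $O$ are known. The material loss $\Omega\setminus G$ is unknown and may touch $\partial\Omega$. Put $\Sigma=\partial G\cap\Omega$. The closed sets $\gamma,\tilde\gamma\subset\partial\Omega$ have nonempty relative interior and positive distance from $\Omega\setminus O$. We write
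$$A^{+t}=\{\operatorname{dist}(\cdot,A)<t\},\qquad A^{-t}=\{\operatorname{dist}(\cdot,\mathbb R^N\setminus A)>t\}.$$

Fix $N-1<s<\infty$. Let $\mathcal C$ be the space of currents $f\in L^s(\tilde\gamma)$ with mean zero. A *weight* is a measurable function $w$ on $\Omega$ with $\inf w>0$, $w\le1$, and $w=1$ on $O$. Define $u_w^f\in H^1(\Omega)$ by
$$\int_\Omega w\nabla u_w^f\cdot\nabla\varphi=\int_{\tilde\gamma}f\varphi\quad(\varphi\in H^1(\Omega)),\qquad\int_\gamma u_w^f=0,$$
and put $\mathcal E_w(f)=\int fu_w^f=\int w|\nabla u_w^f|^2$. Define $u_G^f\in H^1(G)$ and $\mathcal E_G(f)$ in the same way, with $\chi_G$ in place of $w$.

Fix $0\ne f\in\mathcal C$ and let $u_0=u_G^f$. The noisy data $f_\varepsilon\in\mathcal C$ and $g_\varepsilon$ satisfy $\|f_\varepsilon-f\|_{L^s}\le\varepsilon$ and $\|g_\varepsilon-u_0\|_{L^2(\gamma)}\le\varepsilon$.

Let $W\ge0$ be continuous on $[0,1]$, vanishing exactly at $0$ and $1$, and normalized by $2\int_0^1\sqrt W=1$. Let $\psi$ be continuous and nondecreasing, with $\psi(0)=0$, $\psi(1)=1$, and $\psi>0$ on $(0,1]$. Fix $b\ge0$. The parameters $\lambda>0$ and $\eta,\delta\in(0,1)$ depend on $\varepsilon$, with $\lambda\to\infty$ and $\eta,\delta\to0$ as $\varepsilon\to0$. For a phase field $v$ set
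$$w=\delta+(1-\delta)\psi(v),\qquad u=u_w^{f_\varepsilon},$$
$$\mathcal D_\varepsilon(v)=\lambda\int_\gamma|u-g_\varepsilon|^2+b\int_\Omega w|\nabla u|^2,\qquad P_\eta(v;A)=\int_A\Big(\frac{W(v)}\eta+\eta|\nabla v|^2\Big).$$
Rondi's functional is
$$\mathcal G_\varepsilon(v)=\mathcal D_\varepsilon(v)+P_\eta(v;\Omega),\qquad v\in\mathcal V=\{v\in H^1(\Omega):\chi_O\le v\le1\}.$$

**Rondi's theorem** [1, Theorem 4.2] assumes that $G$ belongs to a prescribed compact class $\mathcal B$ of Lipschitz domains. It imposes the nonconvex constraint

> $(*)$ for some $A\in\mathcal B$, one has $v\ge c_2$ in $A$ and $v\le c_1$ in $\Omega\setminus A$, except in a layer of width $t_\varepsilon\to0$ around the interface.

Here $0<c_1<c_2<1$. The parameters satisfy $\lambda\simeq\varepsilon^{-\beta}$ with $0<\beta\le2$, $\delta=o(\eta)$, and $\lambda\eta^{1-2/p_0}=O(1)$. The number $p_0>2$ is an integrability exponent of $\nabla u_0$, so it depends on the unknown. The conclusion is that, along families of bounded energy, $wu\to\chi_Gu_0$ strongly, $w\nabla u\rightharpoonup\chi_G\nabla u_0$ weakly, and $\overline{\{v>a\}}\to\overline G$ in the Hausdorff distance for $c_1<a<c_2$. No rate is given.

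To my knowledge this is still the best convergence theorem for the problem. Later work left the role of the constraint open:

- Ring and Rondi [2] drop $(*)$ in their computations.
- Beretta, Cerutti, Pierotti and Ratti [3] prove $\Gamma$-convergence for a planar semilinear model, again under a nonconvex constraint enforcing uniform Lipschitz regularity. They point out the resulting gap between theory and implementation.
- In elasticity, $\Gamma$-convergence of the unconstrained functional is stated as an expectation [4, Remark 3.7].

For the inverse problem itself, uniqueness is known [5]. So is logarithmic stability within a priori classes of regular domains [6, 7], where the logarithmic type is optimal [7].

## 2. New results

We use two parameter rules, neither of which depends on $G$:
$$\text{(H0)}\quad\lambda(\varepsilon^2+\eta+\delta)=O(1),\qquad\qquad\text{(H1)}\quad\lambda(\varepsilon^2+\eta+\delta)\to0.$$
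The hypotheses of [1] imply (H0). *Almost minimizers* are families whose energy exceeds the minimum by $o(1)$. We say that *the fields converge* if
$$\sqrt w\,\nabla u\to\chi_G\nabla u_0\ \text{ and }\ w\nabla u\to\chi_G\nabla u_0\ \text{ strongly in }L^2(\Omega),\qquad u\to u_0\ \text{ in }L^2(G).$$
The potentials are uniformly bounded, so they then converge for every finite exponent.

For $0<a<1$, take the largest open subset of $\Omega$ on which $v>a$ a.e., and let $\widehat G$ be its component containing $O$. The reconstruction error is
$$e_a(v)=d_H\big(\overline{\widehat G},\overline G\big)+d_H(\partial\widehat G,\partial G).$$

### One measurement

Fix $p>N$ and $\kappa>0$. Let $X\in W^{1,p}(\mathbb R^N;\mathbb R^N)$, and let $v\in H^1(\mathbb R^N)$ satisfy the box constraint $\chi_O\le v\le\chi_{\Omega^{+\sqrt\eta}}$. Define
$$\mathcal J_\varepsilon(v,X)=\mathcal D_\varepsilon(v)+P_\eta(v;\mathbb R^N)+\kappa\int_{\mathbb R^N}\big(|\nabla v|-X\cdot\nabla v\big)_+^p+\kappa\|X\|_{W^{1,p}}^p .$$
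The new terms have $C^1$ integrands and are convex in $v$ and in $X$ separately. They contain no information about $G$.

**Theorem 1.** *Assume (H0). Then $\mathcal J_\varepsilon$ has minimizers, and its minimum stays bounded as $\varepsilon\to0$. Let $(v_\varepsilon,X_\varepsilon)$ be any family of bounded energy, and let $0<a<1$.*

*(a) The fields converge, and $e_a(v_\varepsilon)\to0$.*

*(b) For almost minimizers under (H1), $v_\varepsilon\to\chi_G$ in $L^1$, and in $L^\infty$ outside every neighbourhood of $\partial G$. Also $wu\to\chi_Gu_0$ in $L^2(\Omega)$.*

*(c) Suppose in addition that*

> *(R) $G$ is of class $C^{1,1}$, $\psi$ is Hölder continuous, $W(t)\ge c\min(t,1-t)^k$, and $\lambda\ge c\varepsilon^{-\beta}$, for some $c,k,\beta>0$.*

*Then there are $C,\alpha>0$ such that, for small $\varepsilon$,*
$$e_a(v_\varepsilon)+\|w\nabla u-\chi_G\nabla u_0\|_{L^2(\Omega)}\le C|\log\varepsilon|^{-\alpha}.$$

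Parts (a) and (c) also hold for Rondi's constrained method when $\mathcal B$ is uniformly Lipschitz (Remark 10).

### The original functional, without the constraint

Let $f_1,f_2,\dots$ lie in the unit ball of $\mathcal C$ and have dense span. Let $\mathcal D^j_\varepsilon$ be the data term for $f_j$, with noise at most $\varepsilon$. Let $m(\varepsilon)\to\infty$, arbitrarily slowly, and put
$$\mathcal M_\varepsilon(v)=\sum_{j\le m(\varepsilon)}2^{-j}\mathcal D_\varepsilon^j(v)+P_\eta(v;\Omega),\qquad v\in\mathcal V.$$

**Theorem 2.** *Assume (H0). Then $\mathcal M_\varepsilon$ has minimizers, and its minimum stays bounded. Along any family of bounded energy, the fields converge for every current. If a sequence from this family converges in $L^1$, its limit is $\chi_E$ with $E\supset G$ a.e., and*
$$\liminf P_\eta(v_\varepsilon;\Omega)\ge\mathcal H^{N-1}(\Sigma)+\operatorname{Per}(E\setminus G;\Omega).\tag{1}$$
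*Under (H1), almost minimizers satisfy $v_\varepsilon\to\chi_G$ in $L^1(\Omega)$ and $P_\eta(v_\varepsilon;\Omega)\to\mathcal H^{N-1}(\Sigma)$.*

The next result shows that $(*)$ cannot simply be deleted: the functional or the data must change.

**Theorem 3.** *Let $\Omega=\{1<|x|<11\}$, $G=\{1<|x|<10\}$, $O=\{1<|x|<2\}$, $\gamma=\tilde\gamma=\{|x|=1\}$ and $f=x_1$, with exact data. For all $W,\psi,b$, and all parameters $\lambda\to\infty$, $\eta,\delta\to0$, almost minimizers of $\mathcal G_\varepsilon$ on $\mathcal V$ satisfy*
$$\limsup P_\eta(v_\varepsilon;\Omega)\le\tfrac7{10}\mathcal H^{N-1}(\Sigma).$$
*In particular, no subsequence converges to $\chi_G$ in $L^1$.*

The constants in Theorem 1(c) depend on $G$ and are not explicit. I do not know whether a fixed number $m\ge2$ of measurements can suffice in Theorem 2.

**Origin of the ideas.** The penalty is suggested by the characterization of Lipschitz domains through continuous transversal vector fields [8]. The rate follows the propagation-of-smallness scheme of [6]. Theorem 2 uses monotonicity and localized potentials [9]. Theorem 3 develops the Neumann-sieve example in [1, Section 5], which concerns bounded-energy sequences for a crack functional.

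## 3. Preliminaries

We argue along sequences $\varepsilon_n\to0$ and pass to subsequences without relabelling. The constants $C,c>0$ do not depend on $n$.

Put $\Phi(t)=2\int_0^t\sqrt W$. Then $\int_A|\nabla\Phi(v)|\le P_\eta(v;A)$. Hence a sequence with bounded $P_\eta$ and uniformly bounded supports has a subsequence $v_n\to\chi_E$ in $L^1$, and $\operatorname{Per}(E)\le\liminf P_\eta(v_n)$ [10].

For weights, and for $w=\chi_G$, we have
$$\mathcal E_w(f)=\max_{\varphi\in H^1(\Omega)}\Big\{2\int f\varphi-\int w|\nabla\varphi|^2\Big\},\tag{2}$$
$$\|u_w^f\|_{H^1(O)}+\|\sqrt w\,\nabla u_w^f\|_{L^2}+\|u_w^f\|_{L^\infty}\le C\|f\|_{L^s},\tag{3}$$
with $C$ independent of $w$ [1, Proposition 3.2]. The first two bounds in (3) are the trace and Poincaré inequalities in $O$. The last follows from local boundedness near $\tilde\gamma$ and the maximum principle.

**Lemma 4.** *Let $w_n$ be weights and $f_n\to f$ in $\mathcal C$. Suppose that $u_n=u_{w_n}^{f_n}\to u_G^f$ in $L^2(\gamma)$. Then $u_n\rightharpoonup u_G^f$ in $H^1(O)$ and $\mathcal E_{w_n}(f_n)\to\mathcal E_G(f)$. If also $\sqrt{w_n}\nabla u_n\rightharpoonup\nabla u_G^f$ in $L^2(G)$, then $\sqrt{w_n}\nabla u_n\to\chi_G\nabla u_G^f$ strongly in $L^2(\Omega)$.*

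*Proof.* Any weak limit in $H^1(O)$ is harmonic and has the same Cauchy data on $\gamma$ as $u_G^f$. By unique continuation it equals $u_G^f$. Hence $\int f_nu_n\to\int fu_G^f$. For the last assertion, expand the square. ∎

We use the Jerison–Kenig theorem on the $L^2$ Neumann problem [11] in the following local form. Let $\Gamma$ be Lipschitz and $Z_r=\{|x'|<r,\ 0<x_N-\Gamma(x')<r\}$. Suppose $u\in H^1(Z_{2r})$ is harmonic, with zero weak Neumann data on the graph of $\Gamma$. Put $M(x')=\sup_{0<t<r}|\nabla u(x',\Gamma(x')+t)|$. Then
$$\|M\|_{L^2(|x'|<r)}\le C\|\nabla u\|_{L^2(Z_{2r})},\qquad\lim_{t\to0}\nabla u(x',\Gamma(x')+t)\cdot(-\nabla\Gamma(x'),1)=0\ \text{ a.e.}\tag{4}$$
To obtain this, apply the global theorem in $Z_\rho$, with $\rho\in(3r/2,2r)$ chosen by Fubini's theorem so that the Neumann data are controlled in $L^2$.

Let $d=\operatorname{dist}(\cdot,G)$.

**Lemma 5.** *Let $u=u_G^f$.*

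*(i) There is an extension $\bar u\in H^1(\Omega)$ of $u$ with $\int_{\Omega\cap\{0<d<t\}}|\nabla\bar u|^2\le Ct\|f\|_{L^s}^2$ for all $t>0$.*

*(ii) There are Lipschitz functions $\zeta_t:\overline G\to[0,1]$, vanishing near $\overline\Sigma$ and equal to $1$ on $\tilde\gamma$, with $|\nabla\zeta_t|\le C/t$, such that as $t\to0$*
$$\zeta_t\to1\ \text{ in }G,\qquad\int_G|\nabla u\cdot\nabla\zeta_t|\to0.$$
*If $G$ is $C^{1,1}$, the integral is $O(\sqrt t)$.*

*Proof.* Cover $\partial G$ by finitely many graph cylinders. Call a cylinder *remote* if it meets $\overline{\Omega\setminus O}$. Take the cylinders so small that the doubles of the remote ones avoid $\tilde\gamma$; then (4) holds in them. Let $(\varphi_i)$ be a partition of unity near $\overline G$, subordinate to the cylinders and $G$.

(i) Reflect $u$ vertically across each graph and glue with the $\varphi_i$. Only remote cylinders contribute in $\Omega\setminus G$. In each of them the contribution to $|\nabla\bar u|$ is at most $C(M(x')+\|u\|_\infty)$, and $\{0<d<t\}$ has vertical thickness at most $Ct$.

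(ii) In each remote cylinder put $\zeta_t^i=\min\{1,((x_N-\Gamma(x'))/t-1)_+\}$, and set
$$\zeta_t=1-\sum_{\rm remote}\varphi_i(1-\zeta^i_t).$$
The terms containing $\nabla\varphi_i$ contribute $O(t)$ to the integral. Each remaining term is at most
$$\frac1t\int_t^{2t}\!\!\int\big|\nabla u(x',\Gamma(x')+\tau)\cdot(-\nabla\Gamma(x'),1)\big|\,dx'\,d\tau .$$
This tends to zero by (4) and dominated convergence. If $G$ is $C^{1,1}$, then $u$ is $C^{1,1/2}$ up to the graph, so the integrand is $O(\sqrt t)$. ∎

The next lemma is known [5]. We include a proof because we will later quantify it.

**Lemma 6.** *Let $G_1,G_2$ be Lipschitz domains between $O$ and $\Omega$, and let $f\neq0$. If $u^f_{G_1}=u^f_{G_2}$ on $\gamma$, then $G_1=G_2$.*

*Proof.* Write $u_i=u_{G_i}^f$. Let $U$ be the component of $G_1\cap G_2$ containing $O$. By unique continuation, $u_1=u_2$ in $U$. Take $\zeta_t$ from Lemma 5 for $G_1$. Since $\partial U\cap G_2\subset\partial G_1\cap\Omega$, the function $\chi_Uu_1\zeta_t$ belongs to $H^1(G_2)$. Testing the equation for $u_2$ with it gives
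$$\int_{G_1}|\nabla u_1|^2=\int fu_1=\int_U\nabla u_1\cdot\nabla(u_1\zeta_t)\longrightarrow\int_U|\nabla u_1|^2 .$$
Since $\nabla u_1\neq0$ a.e., we get $|G_1\setminus G_2|=0$. By symmetry, and because both sets are Lipschitz, $G_1=G_2$. ∎

For $\theta>0$ choose a nonincreasing $q\in C^1([0,L])$ with
$$q(0)=1,\qquad q(L)=0,\qquad\int_0^L\big(W(q)+q'^2\big)\le1+\theta .$$
For instance, solve $q'=-\sqrt{W(q)+\theta'}$ with $\theta'$ small. Extend $q$ by zero, and put $v^\eta=q(d/\eta)$. For small $\eta$ this function satisfies our box constraints.

**Lemma 7.**

*(i) We have $\limsup P_\eta(v^\eta;\mathbb R^N)\le(1+\theta)\mathcal H^{N-1}(\partial G)$ and $\limsup P_\eta(v^\eta;\Omega)\le(1+\theta)\mathcal H^{N-1}(\Sigma)$.*

*(ii) Uniformly for $f$ in bounded sets, $\mathcal D_\varepsilon(v^\eta)\le b\,\mathcal E_G(f)+C_\theta\lambda(\varepsilon^2+\eta+\delta)+o(1)$.*

*(iii) Let $X$ be continuous, with $X\cdot\nu_{\rm in}\ge1$ a.e. on $\partial G$, where $\nu_{\rm in}$ is the inner normal. Then $(1+\theta)X\cdot\nabla v^\eta\ge|\nabla v^\eta|$ for small $\eta$.*

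*Proof.* (i) Let $T_t=\{0<d<t\}$. For Lipschitz domains, $|T_t|/t\to\mathcal H^{N-1}(\partial G)$ [12]. Apply lower semicontinuity of the total variation to $(1-d/t)_+$ in $\Omega$. This gives
$$\liminf|T_t\cap\Omega|/t\ge\mathcal H^{N-1}(\Sigma).$$
The functions $\max\{\chi_\Omega,(1-d/t)_+\}$ tend to $\chi_\Omega$ and have variation at most $|T_t\setminus\Omega|/t+\mathcal H^{N-1}(\partial\Omega\setminus\partial G)$. Hence
$$\liminf|T_t\setminus\Omega|/t\ge\mathcal H^{N-1}(\partial G\cap\partial\Omega).$$
It follows that $|T_t\cap\Omega|/t\to\mathcal H^{N-1}(\Sigma)$. The energy density of $v^\eta$ is $\eta^{-1}(W(q)+q'^2)(d/\eta)$ on $T_{L\eta}$ and zero elsewhere. Approximating $W(q)+q'^2$ uniformly by step functions proves (i).

(ii) Let $z=u-\bar u$, with $\bar u$ from Lemma 5. Subtracting the two equations gives
$$\int_\Omega w|\nabla z|^2=\int(f_\varepsilon-f)z-\int_{\Omega\setminus G}w\nabla\bar u\cdot\nabla z .$$
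Since $w\le\delta+\chi_{\{d<L\eta\}}$, Lemma 5(i) yields
$$\|z\|_{H^1(O)}^2\le C\int w|\nabla z|^2\le C_\theta(\varepsilon^2+\eta+\delta).$$
The trace inequalities on $\gamma$ and $\tilde\gamma$ give (ii).

(iii) Let $y\in\partial G$ and $|e|<1$. Near $y$ we have $(X(y)+e)\cdot D\chi_G\ge0$. Hence $y+t(X(y)+e)\in\overline G$ for small $t>0$. If $y$ is a nearest point to $x\notin\overline G$, this forces $(x-y)\cdot(X(y)+e)\le0$. As $e$ is arbitrary, $-X(y)\cdot\nabla d(x)\ge1$ wherever $d$ is differentiable. Uniform continuity of $X$ near $\partial G$ finishes the proof. ∎

Every bounded Lipschitz domain has a smooth compactly supported field as in (iii), obtained by gluing multiples of the vertical directions of its charts. So Lemma 7 bounds the minima in Theorems 1 and 2.

Minimizers exist by the direct method. Since $\delta>0$, the data term is continuous under a.e. convergence of $v$. For the new term, a minimizing sequence has $v_k\rightharpoonup v$ in $H^1$ and $X_k\to X$ locally uniformly. Any weak $L^p$ limit of $(|\nabla v_k|-X_k\cdot\nabla v_k)_+$ therefore dominates $(|\nabla v|-X\cdot\nabla v)_+$.

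## 4. Proof of Theorem 1

Call a sequence *power-small* if it is $O(\varepsilon_n^\alpha)$ for some $\alpha>0$, and *log-small* if it is $O(|\log\varepsilon_n|^{-\alpha})$ for some $\alpha>0$. Under (H0) and (R), the parameters $\lambda^{-1},\eta,\delta$ are power-small.

For a unit vector $\xi$ and $0<r<1$, let $K(\xi,r)=\{y:0<|y|<r,\ y\cdot\xi>|y|\cos r\}$. Let $\mathcal O_r$ be the class of open subsets $A$ of a fixed large ball such that each $x_0\in\partial A$ has an axis $\xi$ with
$$x+K(\xi,r)\subset A\qquad\text{for all }x\in\overline A\cap B(x_0,r).\tag{5}$$

We use the following facts, due to Chenais [13, Section 2.4]. The sets in $\mathcal O_r$ are uniformly Lipschitz. In particular, they have finitely many components, with disjoint closures, and $|(\partial A)^{+t}|\le Ct$ for $t\le 1$. Every sequence in $\mathcal O_r$ has a subsequence $A_n\to E\in\mathcal O_r$. Here convergence means $L^1$ convergence together with Hausdorff convergence of the closures, complements and boundaries.

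### 4.1. The penalty produces uniform cones

**Lemma 8.** *Let $\mathcal J_{\varepsilon_n}(v_n,X_n)\le C$ and $0<a<1$. There are $r>0$, $A_n\in\mathcal O_r$ and $\ell_n\to0$ such that, for large $n$,*
$$\|v_n-\chi_{A_n}\|_{L^1(\mathbb R^N)}+\|v_n\|_{L^1(\mathbb R^N\setminus\Omega)}\le\ell_n,$$
$$v_n\ge a-\ell_n\ \text{ a.e. in }A_n^{-\ell_n},\qquad v_n\le a+\ell_n\ \text{ a.e. outside }A_n^{+\ell_n}.$$
*Under (R), $\ell_n$ is power-small.*

*Proof.* Put $h_n=(|\nabla v_n|-X_n\cdot\nabla v_n)_+$, which is bounded in $L^p$. By Morrey's inequality, $X_n$ is bounded in $C^{0,1-N/p}$. We have
$$\int|\nabla v_n|\le\int h_n-\int v_n\operatorname{div}X_n\le C.\tag{6}$$
Also, at a.e. $x$,
$$e\cdot\nabla v_n(x)\ge\tfrac14|\nabla v_n(x)|-h_n(x)\qquad\text{whenever }|e-X_n(x)|\le\tfrac34 .\tag{7}$$
Let $\rho=\eta^{1/(2N)}$, and write $\langle\cdot\rangle_x$ for the average over $B(x,\rho)$. Define the $C^1$ function $V_n(x)=\langle v_n\rangle_x$, and let $A_n=\{V_n>a\}$.

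*Cones.* Since $\langle W(v_n)\rangle_x\le C\sqrt\eta$, the averages $\langle\min(v_n,1-v_n)\rangle_x$ tend to zero uniformly in $x$. So at points where $V_n(x)=a$ we have $\langle|v_n-a|\rangle_x\ge c$. Poincaré's inequality then gives $\langle|\nabla v_n|\rangle_x\ge c/\rho$.

Choose $r_1$ so that every $X_n$ oscillates by at most $1/4$ on balls of radius $2r_1$. Let $x_0\in\partial A_n$ and $|e-X_n(x_0)|\le1/2$. Averaging (7) gives, for large $n$,
$$e\cdot\nabla V_n\ge c\rho^{-1}-C\rho^{-N/p}>0\qquad\text{on }\{V_n=a\}\cap B(x_0,r_1).$$
In particular $e\ne0$, so $1/2<|X_n(x_0)|\le C$. Along a segment in $B(x_0,r_1)$ with direction $e$, the function $V_n$ can meet the level $a$ only by crossing it upwards. This proves (5), with axis parallel to $X_n(x_0)$ and a uniform $r$.

*The $L^1$ bound.* By (6), $\|V_n-v_n\|_{L^1}\le C\rho$. Also $|V_n-\chi_{A_n}|\le C\min(V_n,1-V_n)$. Thus
$$\|v_n-\chi_{A_n}\|_{L^1}\le C\rho+C\int\min(v_n,1-v_n).$$
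Since $\int W(v_n)\le C\eta$, this tends to zero, and it is power-small under (R). The box constraint gives $\|v_n\|_{L^1(\mathbb R^N\setminus\Omega)}\le C\sqrt\eta$.

*Pointwise bounds.* At a Lebesgue point $y$ of $v_n$, put
$$m(t)=\frac1{|B_1|}\int_{B_1}v_n\big(y+t(2X_n(y)+z)\big)\,dz,\qquad|t|\le\rho .$$
This function is continuous, with $m(0)=v_n(y)$. Apply (7) with $e=X_n(y)+z/2$, and then Hölder's inequality. This gives $m'(t)\ge-C|t|^{-N/p}$ for $t\neq0$. Integrating,
$$V_n\big(y-2\rho X_n(y)\big)-C\rho^{1-N/p}\le v_n(y)\le V_n\big(y+2\rho X_n(y)\big)+C\rho^{1-N/p}.$$
The pointwise bounds follow. ∎

### 4.2. Identification of the limit, with a rate

**Proposition 9.** *Assume (H0). Let $v_n\in\mathcal V$ satisfy $\mathcal D_{\varepsilon_n}(v_n)\le C$. Let $A_n\to E$ in $\mathcal O_r$ and $\ell_n\to0$. Suppose that*
$$\|\chi_\Omega v_n-\chi_{A_n}\|_{L^1(\mathbb R^N)}\le\ell_n,\qquad v_n\ge c>0\ \text{ a.e. in }\Omega_n:=\Omega\cap A_n^{-\ell_n}.$$
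*Then $G$ is a component of $E$, and the fields converge. Moreover, there are $r_0>0$ and $d_n\to0$ with*
$$G^{-d_n}\subset A_n,\qquad A_n\cap G^{+r_0}\subset G^{+d_n}.\tag{8}$$
*If (R) holds and $\ell_n$ is power-small, then along a subsequence $d_n$ and $\|w_n\nabla u_n-\chi_G\nabla u_0\|_{L^2(\Omega)}$ are log-small.*

*Proof of the qualitative part.* Write $\sigma_n=w_n\nabla u_n$ and $f_n=f_{\varepsilon_n}$. We have $O\subset E\subset\Omega$, and $w_n\to\chi_E$ in measure. By (3), $\|\nabla u_n\|_{L^2(\Omega_n)}\le C$. Every compact subset of $E$ lies in $\Omega_n$ for large $n$. So there is $u\in H^1(E)$ such that, along a subsequence,
$$u_n\rightharpoonup u\ \text{in }H^1_{\rm loc}(E),\qquad\sqrt{w_n}\nabla u_n\rightharpoonup\nabla u\ \text{in }L^2(E),\qquad\sigma_n\rightharpoonup\chi_E\nabla u\ \text{in }L^2(\Omega).$$
Hence $\int_E\nabla u\cdot\nabla\varphi=\int f\varphi$ for all $\varphi\in H^1(\Omega)$. By Lemma 4, $u=u_0$ in $O$.

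Let $E_0$ be the component of $E$ containing $O$. Every function in $H^1(E_0)$ has an $H^1$ extension vanishing on $E\setminus E_0$. Therefore $u=u_{E_0}^f$ in $E_0$, and Lemma 6 gives $E_0=G$. The fields converge by Lemma 4 and (3).

Choose $r_0$ so that $G^{+2r_0}$ meets no other component of $E$. Then (8) follows from Hausdorff convergence.

*Proof of the quantitative part.* We use the scale-invariant three-ball inequality: if $H$ is harmonic in the ball $4B$, then
$$\|H\|_{L^1(2B)}\le C\|H\|_{L^1(B)}^{\vartheta}\|H\|_{L^1(4B)}^{1-\vartheta},\qquad\vartheta=\vartheta(N)\in(0,1).\tag{9}$$

**Step 1: smallness near $\gamma$.** Take a ball $B$ centred on $\gamma$, with $B\cap\partial\Omega\subset\gamma$ and $B\cap\Omega\subset O$. Let $y_n=\chi_\Omega(u_n-u_0)$ in $B$. For $\varphi\in C_c^\infty(B)$,
$$\langle\Delta y_n,\varphi\rangle=\int_{B\cap\partial\Omega}\big((u_n-u_0)\partial_\nu\varphi-(f_n-f)\varphi\big).$$
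Both densities are power-small in $L^1$. The fundamental solution and its gradient are locally integrable, so the Newtonian potential $\pi_n$ of the right-hand side is power-small in $L^1(B)$.

The function $y_n-\pi_n$ is harmonic in $B$, bounded in $L^1(B)$, and power-small in $L^1(B\setminus\overline\Omega)$. By (9) it is power-small on compact subsets of $B$. By interior estimates, $\nabla(u_n-u_0)$ is power-small on a fixed ball $B_0\Subset O$.

**Step 2: a harmonic field close to $\sigma_n$.** By (R), $\|w_n-\chi_{A_n}\|_{L^1(\Omega)}$ is power-small. By Hölder's inequality, $F_n=\chi_{\Omega_n}(1-w_n)\nabla u_n$ is power-small in $L^{3/2}$. By the Calderón–Zygmund inequality, so is $Y_n=\nabla\Delta^{-1}\operatorname{div}F_n$.

In $\Omega_n$ we have $\Delta u_n=\operatorname{div}F_n$. Hence $H_n=\nabla u_n-Y_n$ has harmonic components there, and
$$\|H_n-\sigma_n\|_{L^1(\Omega_n)}\ \text{ is power-small.}\tag{10}$$

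**Step 3: propagation of smallness.** First we show that $G$ and $A_n$ have common cones. Take a finite $r/4$-net in $\partial G$, and approximate its points by points of $\partial A_n$. Pass to a subsequence along which the corresponding axes converge. Condition (5) passes to the limit. Thus, with $r'=r/4$ and $n$ large, every $x_0\in\partial G$ has an axis $\xi$ for which (5) holds, with parameter $r'$, for both $G$ and $A_n$.

Let $U_n=G\cap A_n$. Let $\tau$ be a negative power of $|\log\varepsilon_n|$, to be fixed below, so that $\ell_n=o(\tau)$. Let $x\in U_n^{-\tau}$. If $x$ is within $r'$ of $\partial G$, the common cone gives
$$\operatorname{dist}(x+t\xi,\mathbb R^N\setminus U_n)\ge c(\tau+t),\qquad0\le t\le r'/2.$$
The endpoint of this segment lies in a fixed compact connected subset of $G$ containing $B_0$. If $x$ is farther from $\partial G$, then $x$ itself does. A fixed neighbourhood of this compact set lies in $\Omega_n$ for large $n$.

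So there is a chain of at most $C\log(1/\tau)$ balls, with $B_{i+1}\subset2B_i$ and $4B_i\subset G\cap\Omega_n$, that starts inside $B_0$ and ends at $B(x,c\tau)$. Iterating (9) along it, and using the mean value property, gives
$$|H_n-\nabla u_0|(x)\le C\tau^{-N}\varepsilon_n^{\,c\tau^{C_1}},$$
with $C_1$ independent of $\tau$. Choose $\tau=|\log\varepsilon_n|^{-1/(2C_1)}$. The right-hand side is then log-small.

The set $U_n\setminus U_n^{-\tau}$ has measure $O(\tau)$, so $\sigma_n$ and $\nabla u_0$ have $L^1$ norm $O(\sqrt\tau)$ on it. Moreover, $\int_{G\setminus A_n}|\sigma_n|\le C(\int_{G\setminus A_n}w_n)^{1/2}$ is power-small. Together with (10), this shows that $\sigma_n-\chi_{A_n}\nabla u_0$ is log-small in $L^1(G)$.

By Meyers' theorem [1, Proposition 2.5], $\nabla u_0\in L^{p_0}(G)$ for some $p_0>2$. Interpolating between $L^1$ and $L^2$, we find that
$$\omega_n:=\|\sigma_n-\chi_{A_n}\nabla u_0\|_{L^{p_0'}(G)}\ \text{ is log-small.}$$

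**Step 4: the currents.** Test the equation for $u_n$ with $u_0\zeta_t$, extended by zero to $\Omega$. By Lemma 5(ii),
$$\int_G|\nabla u_0|^2-C\varepsilon_n\le\int f_nu_0=\int_G\sigma_n\cdot\nabla(u_0\zeta_t)\le\int_{G\cap A_n}|\nabla u_0|^2+C\sqrt t+\frac{C\omega_n}t .$$
Optimizing in $t$ shows that
$$\int_{G\setminus A_n}|\nabla u_0|^2\ \text{ is log-small.}\tag{11}$$
Therefore $\sigma_n-\nabla u_0$ is log-small in $L^{p_0'}(G)$. In particular, $u_n-u_0$ is log-small in $W^{1,1}(O)$. By the trace inequality and (3), it is log-small in $L^{s'}(\tilde\gamma)$. Hence $\mathcal E_{w_n}(f_n)-\mathcal E_G(f)$ is log-small. Since $w_n\le1$,
$$\|\sigma_n-\chi_G\nabla u_0\|_{L^2(\Omega)}^2\le\mathcal E_{w_n}(f_n)-\mathcal E_G(f)-2\int_G(\sigma_n-\nabla u_0)\cdot\nabla u_0,\tag{12}$$
and the right-hand side is log-small.

**Step 5: a lower bound.** There is $C_2$ such that
$$\int_{B(x,\rho)}|\nabla u_0|\ge\rho^{C_2}\tag{13}$$
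for all sufficiently small balls $B(x,\rho)\subset G$ that stay a fixed distance from $\tilde\gamma$.

Indeed, near a point of $\partial G\setminus\tilde\gamma$, a suitable $C^{1,1}$ flattening and even reflection turn $u_0$ into a solution of an elliptic equation with symmetric Lipschitz coefficients [14]. Solutions $U$ of such equations satisfy the doubling inequality $\int_{2B}U^2\le C\int_BU^2$ on small interior balls [15]. The constant is controlled by the ratio of the norms of $U$ on two fixed concentric balls. Since $u_0$ is nowhere locally constant, this ratio is bounded uniformly for $U=u_0-t$, $|t|\le\|u_0\|_\infty$. Iterating the doubling inequality bounds $\inf_t\int_{B(x,\rho)}|u_0-t|^2$ below by a power of $\rho$. Boundedness of $u_0$ and the $L^1$ Poincaré inequality now give (13).

**Step 6: the inclusions (8).** It suffices to consider distances $\rho\ge|\log\varepsilon_n|^{-1}$. By the qualitative part, the distances below tend to zero uniformly.

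Suppose first that $B(x,\rho)\subset G$ and $x\notin A_n$. Since $A_n$ is uniformly Lipschitz, $B(x,\rho)\setminus A_n$ contains a ball of radius $c\rho$. This ball is not contained in $O$, because $|O\setminus A_n|\le\ell_n$. So it stays away from $\tilde\gamma$. By (11) and (13), $\rho$ is log-small.

Suppose next that $x\in A_n\cap G^{+r_0}$ and $\rho=d(x)$. Let $x_0\in\partial G$ be a nearest point, with common axis $\xi$. For a fixed $C$ we have $x+C\rho\xi\in x_0+K(\xi,r')\subset G$. Hence $y=x+t\xi\in\partial G$ for some $t\in[\rho,C\rho]$. The cone at $x$ gives $B(y,c\rho)\subset A_n$. Since $|A_n\setminus\Omega|\le\ell_n$ and $\Omega$ is Lipschitz, $B(y,c\rho/2)\subset\Omega_n$. In particular $y\in\Sigma$.

The ball $B(y,c\rho/4)$ contains balls $B^+\subset G$ and $B^-\subset\Omega\setminus G$ of radius comparable to $\rho$. By (10) and (12), $H_n-\chi_G\nabla u_0$ is log-small in $L^1(\Omega_n)$. So $H_n$ is log-small in $L^1(B^-)$. After a bounded number of applications of (9), it is log-small in $L^1(B^+)$, and hence so is $\nabla u_0$. By (13), $\rho$ is log-small. ∎

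### 4.3. Conclusion

*Parts (a) and (c).* Apply Lemma 8 and Proposition 9 twice, once at a level above $a$ and once at a level below $a$. Along a subsequence the fields converge. After enlarging $d_n$ by $2\ell_n$, we also have
$$v_n>a\ \text{ a.e. in }G^{-d_n},\qquad v_n<a\ \text{ a.e. in }G^{+r_0/2}\setminus G^{+d_n}.$$
By the cone property, each point of $G^{-Cd_n}$ can be joined to $O$ within $G^{-d_n}$. Since $\widehat G$ is open and connected,
$$G^{-Cd_n}\subset\widehat G\subset\overline{G^{+d_n}}.$$
The interior and exterior cones of $G$ then give $e_a(v_n)\le Cd_n$. This proves (a).

Under (R), every sequence therefore has a subsequence along which the error in (c) is log-small. If (c) failed, we could choose $\varepsilon_n\to0$ with error larger than $n|\log\varepsilon_n|^{-1/n}$. That sequence would have no such subsequence. This proves (c).

*Part (b).* Along a subsequence, $v_n\to\chi_E$, where $E$ is Lipschitz and has $G$ as a component. We may also assume that $X_n\to X$ weakly in $W^{1,p}$ and locally uniformly, and that $h_n\rightharpoonup h$ in $L^p$. By (6), we can pass to the limit in $|\nabla v_n|\le X_n\cdot\nabla v_n+h_n$:
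$$|D\chi_E|\le X\cdot D\chi_E+h\,dx .$$
Taking singular parts gives $X\cdot\nu_{\rm in}\ge1$ a.e. on $\partial G$.

Now compare with $(v^\eta,(1+\theta)X)$ and let $\theta\to0$. Lower semicontinuity, Lemma 4, Lemma 7 and (H1) give
$$b\,\mathcal E_G(f)+\mathcal H^{N-1}(\partial E)+\kappa\|X\|^p_{W^{1,p}}\le b\,\mathcal E_G(f)+\mathcal H^{N-1}(\partial G)+\kappa\|X\|^p_{W^{1,p}}.$$
So $E$ has no other component, and $E=G$.

For every level $a$, the sets of Lemma 8 now converge to $G$. Taking $a$ near $1$ and near $0$ in the pointwise bounds gives uniform convergence away from $\partial G$. The convergence of $wu$ follows from (a) and (3). ∎

**Remark 10.** Consider Rondi's constrained method with $\mathcal B\subset\mathcal O_r$. The sets supplied by $(*)$ satisfy the hypotheses of Proposition 9, with $\ell_n=C\big(t_{\varepsilon_n}+\int\min(v_n,1-v_n)\big)$. So Theorem 1(a) holds for that method under (H0), for $c_1<a<c_2$. If (R) holds and $t_\varepsilon$ is power-small, Theorem 1(c) holds for it too.

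## 5. Proof of Theorem 2

Here the limit sets have no regularity beyond finite perimeter, and thin resistive layers may form. We control both through two Runge approximation properties.

**Lemma 11.**

*(i) Let $B\Subset G$ be a ball and $e\in\mathbb R^N$. There are currents $\tilde f_k\in\mathcal C$ such that $U_k=u_\Omega^{\tilde f_k}$ satisfies $\nabla U_k\to e$ in $L^2(B)$ and $\nabla U_k\to0$ in $L^2(\Omega\setminus G)$.*

*(ii) Let $S\Subset\Sigma$ be a graph patch. The traces of $u_G^{\tilde f}+t$, with $\tilde f\in\mathcal C$ and $t\in\mathbb R$, are dense in $L^2(S)$.*

*Proof.* (i) Let $F\in L^2(\Omega;\mathbb R^N)$ vanish on $G\setminus B$ and be orthogonal to every $\nabla u_\Omega^{\tilde f}$. It suffices to show that $\int_BF\cdot e=0$.

Solve $\int_\Omega\nabla z\cdot\nabla\varphi=\int_\Omega F\cdot\nabla\varphi$ for all $\varphi\in H^1(\Omega)$. Then $\int\tilde fz=0$ for all $\tilde f\in\mathcal C$. So $z$ is constant on $\tilde\gamma$, and it has zero Neumann data there. By unique continuation, $z$ is constant in the connected set $G\setminus\overline B$. Choose $\varphi\in C_c^\infty(G)$ equal to $e\cdot x$ on $B$. Then $\int_BF\cdot e=\int_B\nabla z\cdot e=0$, since $z$ has constant trace on $\partial B$.

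(ii) Let $g\in L^2(S)$ be orthogonal to these traces. It has mean zero, so we can solve the Neumann problem in $G$ with data $g\chi_S$. As above, the solution is constant on $\tilde\gamma$, and hence constant in $G$. Thus $g=0$. ∎

Let $\mathcal M_{\varepsilon_n}(v_n)\le C$. Pass to a subsequence along which $P_\eta(v_n;\Omega)$ converges, $v_n\to\chi_E$ a.e., and $|\nabla\Phi(v_n)|\,dx\overset*\rightharpoonup\mu$ in $\Omega$. Then
$$|D\chi_E|\le\mu,\qquad\mu(\Omega)\le\lim P_\eta(v_n;\Omega).$$
For each $j$, the energy bound and (3) give $u_{w_n}^{f_j}\to u_G^{f_j}$ in $L^2(\gamma)$. By linearity, density and (3), the same holds for every current. So Lemma 4 applies to all $f\in\mathcal C$.

**Step 1: the fields converge.** Let $\tilde f\in\mathcal C$ and $U=u_\Omega^{\tilde f}$. Writing $\varphi=U+z$ in (2) gives
$$\mathcal E_w(\tilde f)-\mathcal E_\Omega(\tilde f)=\max_z\int_\Omega\Big((1-w)|\nabla U|^2+2(1-w)\nabla U\cdot\nabla z-w|\nabla z|^2\Big).$$
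For $w=\chi_G$, the maximized expression depends only on $z|_G$, as (2) shows. We may therefore replace $z$ by an extension of $z|_G$ with $\|\nabla z\|_{L^2(\Omega)}\le C\|\nabla z\|_{L^2(G)}$. It follows that
$$\mathcal E_G(\tilde f)-\mathcal E_\Omega(\tilde f)\le C\|\nabla U\|^2_{L^2(\Omega\setminus G)}.$$
Since $\mathcal E_{w_n}(\tilde f)\to\mathcal E_G(\tilde f)$, every sequence $z_n\in H^1(\Omega)$ satisfies
$$\limsup_n\int_\Omega\Big((1-w_n)|\nabla U|^2+2(1-w_n)\nabla U\cdot\nabla z_n-w_n|\nabla z_n|^2\Big)\le C\|\nabla U\|^2_{L^2(\Omega\setminus G)},\tag{14}$$
with $C$ independent of $\tilde f$.

Take $z_n=0$ and use Lemma 11(i). This gives $|B\setminus E|=0$ for every ball $B\Subset G$. So $G\subset E$ a.e.

Now fix $f\in\mathcal C$ and let $u_n=u_{w_n}^f$. Along a subsequence, $u_n\overset*\rightharpoonup u$ in $L^\infty$ and $w_n\nabla u_n\rightharpoonup\sigma$ in $L^2$. Let $\varphi\in C_c^\infty(B)$. Since $U$ is harmonic and $w_n\to1$ a.e. in $B$,
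$$\int(1-w_n)\nabla U\cdot\nabla(\varphi u_n)=-\int w_n\nabla U\cdot\nabla(\varphi u_n)\longrightarrow-\int\nabla U\cdot(\varphi\sigma+u\nabla\varphi).$$
By (3), $\int w_n|\nabla(\varphi u_n)|^2$ is bounded. Take $z_n=t\varphi u_n$ in (14) and optimize over $t\in\mathbb R$:
$$\Big|\int\nabla U\cdot(\varphi\sigma+u\nabla\varphi)\Big|\le C_{\varphi,f}\|\nabla U\|_{L^2(\Omega\setminus G)}.$$
By Lemma 11(i), $\int(\varphi\sigma+u\nabla\varphi)=0$. That is, $\nabla u=\sigma$ in $G$ in the sense of distributions.

Since $\operatorname{div}\sigma=0$, the function $u$ is harmonic in $G$. It equals $u_G^f$ in $O$, and hence in all of $G$. As $w_n\to1$ a.e. in $G$, we get $\sqrt{w_n}\nabla u_n\rightharpoonup\nabla u_G^f$ in $L^2(G)$. Lemma 4 upgrades this to strong convergence in $L^2(\Omega)$.

For $0<\theta<1$, put $a_n=(\Phi(v_n)-\theta)_+$. Then $a_n\le C_\theta\sqrt{w_n}$. So $a_nu_n$ is bounded in $W^{1,1}(\Omega)$ and precompact in $L^1$. Since $a_n\to1-\theta$ a.e. in $G$, it follows that $u_n\to u_G^f$ in $L^2(G)$. By (3), noise in the current does not affect these limits.

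**Step 2: the energy on $\Sigma$.** Let $\varrho$ be the density of the absolutely continuous part of $\mu|_\Sigma$ with respect to $\mathcal H^{N-1}$. A superscript $-$ denotes the trace on $\Sigma$ from outside $G$. We claim that
$$\varrho\ge1+\chi_E^-\qquad\text{a.e. on }\Sigma .\tag{15}$$

Work in a cylinder $\{|x'|<r,\ |x_N-\Gamma(x')|<r\}\Subset\Omega$ in which $G=\{x_N>\Gamma(x')\}$. Let $S$ be the graph, and $Q$ the part of the cylinder below it.

For $f\in\mathcal C$, consider the complex-valued functions $a_ne^{iu_n}$. They satisfy
$$|\nabla(a_ne^{iu_n})|\le|\nabla\Phi(v_n)|+C_\theta\sqrt{w_n}\,|\nabla u_n| .$$
By Step 1, a subsequence converges in $L^1$ to a function $y\in BV(\Omega;\mathbb C)$ with
$$|y|=(1-\theta)\chi_E,\qquad y=(1-\theta)e^{iu_G^f}\ \text{in }G,\qquad|Dy|\le\mu+C_\theta\chi_G|\nabla u_G^f|\,dx .$$
In particular,
$$|Dy|\le\mu\ \text{ in }Q,\qquad\big|(1-\theta)e^{iu_G^f}-y^-\big|\le\varrho\ \text{ a.e. on }S.\tag{16}$$
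The right-hand sides in (16) do not depend on $f$. We exploit this by making the inner trace oscillate.

By Lemma 11(ii), for each $k\in\mathbb N$ there are a current $\tilde f_k$ and a constant $t_k$ with
$$\|u_G^{\tilde f_k}+t_k-kx_1\|_{L^2(S)}\le1/k.$$
Let $y_k$ be the corresponding function $y$, multiplied by $e^{it_k}$. The $y_k$ are bounded in $BV(Q)$, so a subsequence converges in $L^1(Q)$. Their traces then converge in $L^1(S)$, because
$$\int\Big|y_k^-(x')-\frac1t\int_0^ty_k(x',\Gamma(x')-\tau)\,d\tau\Big|\,dx'\le\mu\big(Q\cap\{\Gamma(x')-x_N<t\}\big),$$
and the right-hand side tends to zero with $t$, uniformly in $k$. The limit $y_*$ of the traces satisfies $|y_*|=(1-\theta)\chi_E^-$.

Put
$$\Psi(x',\tau)=\big(|(1-\theta)e^{i\tau}-y_*(x')|-\varrho(x')\big)_+ .$$
By (16), $\int\Psi(x',kx_1)\,dx'\to0$. The function $\Psi$ is bounded, and it is Lipschitz and periodic in $\tau$. By periodic averaging, the same integrals tend to $\frac1{2\pi}\int\!\int_0^{2\pi}\Psi\,d\tau\,dx'$. Hence $\Psi(x',\cdot)\equiv0$ for a.e. $x'$. Maximizing over $\tau$ gives $\varrho\ge(1-\theta)(1+\chi_E^-)$. Letting $\theta\to0$ proves (15).

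Consequently,
$$\mu(\Omega)\ge\int_\Sigma(1+\chi_E^-)\,d\mathcal H^{N-1}+|D\chi_E|(\Omega\setminus\overline G)=\mathcal H^{N-1}(\Sigma)+\operatorname{Per}(E\setminus G;\Omega).$$
This is (1).

**Step 3: almost minimizers.** Put $I=b\sum_j2^{-j}\mathcal E_G(f_j)$. Under (H1), Lemma 7 gives
$$\limsup\min\mathcal M_\varepsilon\le I+\mathcal H^{N-1}(\Sigma).$$
By Lemma 4 and Fatou's lemma, the sum of the data terms has lower limit at least $I$ along any sequence of bounded energy. So almost minimizers satisfy $\limsup P_\eta(v_\varepsilon;\Omega)\le\mathcal H^{N-1}(\Sigma)$.

By (1), $P_\eta(v_\varepsilon;\Omega)\to\mathcal H^{N-1}(\Sigma)$ and $\operatorname{Per}(E\setminus G;\Omega)=0$. Since $\Omega$ is connected and $|G|>0$, we conclude that $|E\setminus G|=0$. ∎

## 6. Proof of Theorem 3

We show that a resistive shell near $|x|=3$ fits the data exactly and costs less than the true interface.

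Let $S_R=\{1<|x|<R\}$. For a radial weight, separation of variables gives $u_w^f=U(|x|)\,x_1/|x|$. Hence
$$u_w^f|_\gamma=\mathcal E_w(f)\,f/\|f\|_{L^2(\gamma)}^2 .$$
The same formula holds for the domains $S_R$. Thus a radial weight fits the data exactly if and only if $\mathcal E_w(f)=\mathcal E_G(f)$. Solving with $U(r)=Ar+Br^{1-N}$ gives
$$\mathcal E_{S_R}(f)=\|f\|_{L^2(\gamma)}^2\,\frac{1+(N-1)R^{-N}}{(N-1)(1-R^{-N})},$$
which is strictly decreasing in $R$.

With the profile $q$ of Section 3, define
$$v_\tau(x)=q\Big(\frac{(\tau-||x|-3|)_+}\eta\Big),\qquad0\le\tau\le\tfrac12 .$$
Then $v_\tau\in\mathcal V$. Each ray crosses at most two transition layers, both inside $\{|x|\le7/2\}$. Therefore
$$P_\eta(v_\tau;\Omega)\le2(1+\theta)\Big(\frac7{20}\Big)^{N-1}\mathcal H^{N-1}(\Sigma)\le\frac7{10}(1+\theta)\mathcal H^{N-1}(\Sigma).$$

Let $\mathcal E(\tau)$ be the value of $\mathcal E_w(f)$ for $v_\tau$. It is continuous in $\tau$. Since $v_0\equiv1$,
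$$\mathcal E(0)=\mathcal E_{S_{11}}(f)<\mathcal E_G(f).$$
For $\tau=1/2$, the weight equals $1$ in $S_{5/2}$ and tends to $0$ in $\{5/2<|x|<7/2\}$. Test (2) with an extension of $u^f_{S_{5/2}}$ that vanishes for $|x|\ge3$. This gives
$$\liminf_{\varepsilon\to0}\mathcal E(1/2)\ge\mathcal E_{S_{5/2}}(f)>\mathcal E_G(f).$$

So for every small $\varepsilon$, some $v_\tau$ fits the data exactly. Letting $\theta\to0$,
$$\limsup\min\mathcal G_\varepsilon\le b\,\mathcal E_G(f)+\tfrac7{10}\mathcal H^{N-1}(\Sigma).$$
By Lemma 4, almost minimizers satisfy $\liminf\mathcal D_\varepsilon(v_\varepsilon)\ge b\,\mathcal E_G(f)$. The stated bound on $P_\eta$ follows. A subsequence converging to $\chi_G$ would have $\liminf P_\eta\ge\mathcal H^{N-1}(\Sigma)$, which contradicts that bound. ∎
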